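# Lindelöf spaces with points $G_\delta$ of every cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhangel'skiĭ proved that a Lindelöf space with points $G_\delta$ is smaller than the first measurable cardinal, and asked whether this bound can be improved for Hausdorff spaces. We show that if there is no Mahlo cardinal in $L$, then every cardinal is the cardinality of a zero-dimensional Hausdorff space $X$ with points $G_\delta$ such that $X^\omega$ is Lindelöf. Thus ZFC, if consistent, does not prove that the cardinalities of these spaces are bounded. The construction uses the reserved branches of Shelah's full Souslin tree.

## 1. Introduction

A first countable Hausdorff Lindelöf space has cardinality at most $\mathfrak c=2^{\aleph_0}$ [1]. Arhangel'skiĭ asked what happens if one assumes only that every point is a $G_\delta$:

> What are the possible cardinalities of Hausdorff Lindelöf spaces with points $G_\delta$? Can the upper bound given by the first measurable cardinal be improved?

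See [12, 13, 16, 17] for the problem and its history. Juhász [8] showed that the measurable bound is sharp for $T_1$ spaces, but his examples are not Hausdorff. For the Hausdorff problem, the best previous examples known to me are these.

* Shelah [14] forced a zero-dimensional example of size $\aleph_2=\mathfrak c^+$. By work of Shelah–Stanley and Velleman, examples of size $\aleph_2$ exist in $L$.
* Gorelic [6] forced CH together with an example of size $2^{\aleph_1}$, where $2^{\aleph_1}$ can be arbitrarily large. Dow [3] obtained size $2^{\aleph_1}$ from $\diamondsuit^*$.
* Usuba [19] obtained regular examples of size greater than $\mathfrak c$ from CH together with either $\square(\omega_2)$ or a Kurepa tree. So, under CH, their nonexistence requires large cardinals.
* Knight [10] used flat morasses to obtain size $\aleph_\omega$, consistently with GCH. This is the only construction I know that goes beyond $2^{\aleph_1}$.

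Call a space **nice** if it is zero-dimensional and Hausdorff and all its points are $G_\delta$.

For a set $C$ of ordinals, let $\operatorname{acc}C=\{\beta\in C:\sup(C\cap\beta)=\beta>0\}$. A sequence $\langle C_\delta:\delta<\kappa\text{ limit}\rangle$ is *coherent* if each $C_\delta$ is club in $\delta$ and $C_\beta=C_\delta\cap\beta$ whenever $\beta\in\operatorname{acc}C_\delta$. For regular uncountable $\kappa$, let $\mathrm{Sq}(\kappa)$ assert that there is a coherent sequence with $\operatorname{otp}C_\delta<\delta$ for club many $\delta$. Jensen's principle $\square_\lambda$ implies $\mathrm{Sq}(\lambda^+)$.

**Theorem A.** Let $\mu$ be an uncountable cardinal. Suppose that $\mathrm{Sq}(\kappa)$ holds for every regular $\kappa$ with $\omega_2\le\kappa\le\mu$. Then there is a nice space $X$ of cardinality $\mu^{\aleph_0}$ such that $X^\omega$ is Lindelöf.

**Theorem B.** Let $\mu$ be a cardinal such that no regular $\kappa$ with $\omega_2\le\kappa\le\mu$ is Mahlo in $L$. Then there is a nice space $X$ of cardinality exactly $\mu$ such that $X^\omega$ is Lindelöf.

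**Corollary C.**

1. If ZFC is consistent, so is ZFC + GCH + "every cardinal is the cardinality of a regular Lindelöf space with points $G_\delta$".
2. If the cardinalities of regular Lindelöf spaces with points $G_\delta$ have any upper bound, then there is a Mahlo cardinal in $L$.
3. If they are bounded by $\mathfrak c$, then some regular $\kappa\in[\omega_2,\mathfrak c^+]$ is Mahlo in $L$.

Theorems A and B assume nothing about cardinal arithmetic. In particular, (3) shows without CH that the bound $\mathfrak c$ requires large cardinals. We do not decide whether that bound is consistent relative to large cardinals. Nor do we decide whether regular examples can be cofinal in a measurable cardinal.

### The method

In his construction of a full Souslin tree, Shelah [15] reserves a branch through every node and extends these reservations coherently. He then uses pressing down to show that every surviving branch was reserved. A level can therefore contain all available branches and still be under control.

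We build such a tree from a square sequence and carry out the branch argument relative to countable elementary submodels. This makes the tree a Lindelöf space. By induction, we replace its points with fibres consisting of $G_\delta$ points. At each level, countably many reserved branches form an *ascent path*. This path, placed in the countable power of the resulting space, lets the induction pass a regular cardinal.

Several other ingredients have precedents. Replacing points by fibres is Fedorchuk's method of resolutions [4]; Dow [3] and Usuba [19] used such replacements at points of character $\omega_1$. Lindelöf tree topologies appear in Juhász–Weiss [9]. Our recursion along a square follows Jensen [7] and Todorčević [18]. Ascent paths are due to Laver; see [11] for their relation to squares. Lemma 3 adapts the game argument for mutual stationarity of Foreman and Magidor [5].

## 2. Squares and good models

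We use Jensen's global square theorem ([7]; [2, Chapter VI]). In $L$ there are clubs $G_\delta\subseteq\delta$, for all singular limit ordinals $\delta$, such that $\operatorname{otp}G_\delta<\delta$, and every $\beta\in\operatorname{acc}G_\delta$ is singular with $G_\beta=G_\delta\cap\beta$. The next two lemmas are standard.

**Lemma 1.** If $\kappa$ is regular, uncountable and not Mahlo in $L$, then $\mathrm{Sq}(\kappa)$ holds.

*Proof.* Take a club $E\subseteq\kappa$ of limit ordinals that are singular in $L$. If $\sup(E\cap\delta)<\delta$, let $C_\delta$ be the interval $(\sup(E\cap\delta),\delta)$. If $\delta\in\operatorname{acc}E$ and $G_\delta\cap E$ is cofinal in $\delta$, let $C_\delta=G_\delta\cap E$. In the remaining case $\operatorname{cf}\delta=\omega$, and we let $C_\delta$ be a cofinal set of order type $\omega$.

This sequence is coherent, and $\operatorname{otp}C_\delta<\delta$ for $\delta\in\operatorname{acc}E$. ∎

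**Lemma 2.** Suppose $\kappa\ge\omega_2$ is regular and $\mathrm{Sq}(\kappa)$ holds. Then there are a coherent sequence on $\kappa$ and pairwise disjoint stationary sets $S^\kappa_\nu\subseteq\kappa$, for $\nu<\omega_1$, such that $\operatorname{otp}C_\delta=\omega$ for all $\delta\in\bigcup_\nu S^\kappa_\nu$.

*Proof.* By Fodor's lemma, for some $\gamma$ the set
$$S=\{\delta:\operatorname{cf}\delta=\omega,\ \operatorname{otp}C_\delta=\gamma\}$$
is stationary. Whenever $\operatorname{otp}C_\delta>\gamma$, delete the first $\gamma+1$ elements of $C_\delta$. The new sequence is coherent, and no $\operatorname{acc}C_\delta$ meets $S$. We may therefore replace $C_\delta$, for $\delta\in S$, by a cofinal set of order type $\omega$. Finally, split $S$ into $\omega_1$ stationary sets. ∎

From now on, fix $\mu$ as in Theorem A. Fix the objects of Lemma 2 for each regular $\kappa\in[\omega_2,\mu]$, and a sufficiently large regular $\chi$.

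A countable $M\prec H(\chi)$ is **good** if for some $\nu<\omega_1$,
$$M\cap\omega_1\subseteq\nu\qquad\text{and}\qquad \sup(M\cap\kappa)\in S^\kappa_\nu\ \text{ for all regular }\kappa\in M\cap[\omega_2,\mu].$$

**Lemma 3.** Every $a\in H(\chi)$ belongs to a good model.

*Proof.* Let $K$ be the set of regular cardinals in $[\omega_1,\mu]$. Fix a well-ordering of $H(\chi)$. For $t\in\mu^{<\omega}$, let $\operatorname{Sk}(t)$ be the Skolem hull of $a$ and the terms of $t$.

A *constraint* is a finite partial function $p$ on $K$ such that $p(\lambda)<\lambda$ and $\operatorname{cf}p(\lambda)=\omega$. Put $\bar p(\lambda)=p(\lambda)$ if this is defined, and $\bar p(\lambda)=\lambda$ otherwise.

The game $G(s,p)$ starts at position $s$ and has $\omega$ rounds. At position $t$, player I chooses $\lambda\in K\cap\operatorname{Sk}(t)$ and $\alpha<\bar p(\lambda)$. Player II chooses $\beta\in[\alpha,\lambda)$, and the position becomes $t^\frown\beta$. Player II wins if every position $t$ of the play satisfies
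$$\operatorname{Sk}(t)\cap\lambda\subseteq p(\lambda)\quad\text{for all }\lambda\in\operatorname{dom}p.$$
The game is closed for II, hence determined. Let $W_p$ be the set of $s$ for which II has a winning strategy. From a position in $W_p$, player II can always move so as to remain in $W_p$. Every position belongs to $W_\emptyset$.

*Claim.* Let $s\in W_p$ and $\kappa\in K\setminus\operatorname{dom}p$. Let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. Then $s\in W_{p\cup\{(\kappa,\delta)\}}$ for some $\delta\in S$.

Suppose not. For each $\delta\in S$, choose a winning strategy $\sigma_\delta$ for I in the corresponding game, regarded as a function of the position. Take an elementary submodel $N$ of a much larger $H(\chi')$ containing $s,p,\kappa,W_p,\operatorname{Sk}$ and the sequence of strategies, such that $\delta=N\cap\kappa\in S$.

We play against $\sigma_\delta$, keeping the positions in $W_p\cap N$. At such a position $t$, let $\sigma_\delta(t)=(\lambda,\alpha)$. Then $\lambda\in\operatorname{Sk}(t)\subseteq N$. There is $\alpha^*\in N$ with $\alpha\le\alpha^*<\bar p(\lambda)$:

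* If $\lambda\in\operatorname{dom}p$, use that $N\cap p(\lambda)$ is cofinal in $p(\lambda)$.
* If $\lambda\notin\operatorname{dom}p$ and $\lambda\le\kappa$, then $\alpha<\delta$, so take $\alpha^*=\alpha$.
* If $\lambda\notin\operatorname{dom}p$ and $\lambda>\kappa$, take the supremum of all $\alpha'<\lambda$ such that $\sigma_{\delta'}(t)=(\lambda,\alpha')$ for some $\delta'\in S$. It belongs to $N$, and it is below $\lambda$ by regularity.

By elementarity, there is $\beta\in N\cap[\alpha^*,\lambda)$ with $t^\frown\beta\in W_p$. Play this $\beta$. Every position $t$ of the resulting play lies in $W_p$ and satisfies $\operatorname{Sk}(t)\cap\kappa\subseteq\delta$. So II defeats $\sigma_\delta$, a contradiction. This proves the claim.

By the claim, there is $p_0=\{(\omega_1,\nu)\}$ with $s_0=\emptyset\in W_{p_0}$. Build increasing sequences $s_n,p_n$ with $s_n\in W_{p_n}$, using bookkeeping to perform these countably many tasks:

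* Add each $\kappa\in K\setminus\{\omega_1\}$ that appears in some $\operatorname{Sk}(s_n)$ to the domain of the constraint, with a value in $S^\kappa_\nu$.
* For each $\kappa\in\operatorname{dom}p_n$ and each $\alpha$ in a fixed countable cofinal subset of $p_n(\kappa)$, answer the move $(\kappa,\alpha)$.

Then $M=\bigcup_n\operatorname{Sk}(s_n)$ is good. ∎

"For almost all good $M$" will mean "for all good $M$ containing a certain fixed parameter". Given a family of such assertions indexed by $I$, we can require $M$ to contain the sequence of their parameters. Then all the assertions indexed by $I\cap M$ hold for $M$.

## 3. Shadows

Let $M\prec H(\chi)$ be countable and let $X\in M$ be a space. A point $y\in X$ is an **$M$-shadow** of $x\in X$ if:

* **(S1)** every open $U\in M$ that contains $y$ also contains $x$;
* **(S2)** every neighbourhood of $y$ includes a set $P\in M$ with $y\in P$.

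The set $P$ need not be open. In particular, (S2) is automatic if $y\in M$.

**Lemma 4.** Assume that the spaces, maps and sequences of spaces below belong to $M$.

1. Continuous maps preserve shadows.
2. In a Hausdorff space, a point has at most one shadow.
3. If $y$ is a shadow of $x$, it remains so in a subspace containing both points. A closed subspace containing $x$ contains $y$.
4. If $y_n$ is a shadow of $x_n$ in $X_n$ for each $n<\omega$, then $(y_n)_n$ is a shadow of $(x_n)_n$ in $\prod_nX_n$.
5. If every point of $X$ has a shadow and $\mathcal U\in M$ is an open cover of $X$, then $\mathcal U\cap M$ covers $X$.

*Proof.* (1) Use preimages for (S1) and images for (S2).

(2) Suppose $y\ne y'$ are shadows of $x$. By (S2), there are $P,P'\in M$, containing $y,y'$ respectively, that can be separated by disjoint open sets. By elementarity these open sets can be chosen in $M$. By (S1) both contain $x$, a contradiction.

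(3) A relatively open set in $M$ is the trace of an open set in $M$, and the sets in (S2) can be intersected with the subspace. For the second assertion, apply (S1) to the complement.

(4) A neighbourhood $U$ of $(y_n)_n$ includes a basic open box containing that point. Applying (S2) to its finitely many nontrivial sides gives $P\in M$ that contains $(y_n)_n$ and lies inside the box. This proves (S2). If $U\in M$, elementarity gives a basic open box $B\in M$ with $P\subseteq B\subseteq U$. By (S1) in each coordinate, $(x_n)_n\in B$.

(5) Let $y$ be a shadow of $x$. Choose $U\in\mathcal U$ and $P\in M$ with $y\in P\subseteq U$. Some $U'\in\mathcal U\cap M$ includes $P$, and then $x\in U'$. ∎

Call $X$ **tame** if, for almost all good $M$, every point of $X$ has an $M$-shadow. By Lemmas 3 and 4, tame spaces are Lindelöf. They are closed under closed subspaces, countable products and countable sums. Second countable spaces are tame, since each point is its own shadow.

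**From now on, ordinals carry the $G_\delta$-modification of the order topology.** Ordinals of countable cofinality, among which we count $0$ and successors, are isolated. An ordinal $\delta$ of uncountable cofinality has basic neighbourhoods $(\alpha,\delta]$ for $\alpha<\delta$.

Suppose $\theta\in M$, and $\beta$ is at most some element of $M\cap\theta$. Then $\beta$ has the shadow
$$\beta^M=\min\{\gamma\in M\cap\theta:\gamma\ge\beta\}.$$
Indeed, if $\beta\notin M$, then $\beta^M$ has uncountable cofinality, and $\beta\in(\alpha,\beta^M]$ for all $\alpha\in M\cap\beta^M$.

## 4. Towers and resolutions

For an ordinal $\theta>0$, a **$\theta$-tower** is a nice space $Z$ of size at most $|\theta|^{\aleph_0}$ with a continuous surjection $h:Z\to\theta$, called the *height*, satisfying:

> For almost all good $M$, every $z\in Z$ whose height is at most some element of $M\cap\theta$ has an $M$-shadow.

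If $\theta$ is a successor ordinal, this condition says exactly that $Z$ is tame. Our goal is a $(\mu+1)$-tower.

We may always assume that a tower has exactly one point at each height of countable cofinality. The fibres at those heights are clopen, so deleting all but one point from each leaves a closed subspace, and Lemma 4(3) applies.

An **atlas** on a zero-dimensional Hausdorff space $Y$ is a family of continuous maps $d_y:Y\to\theta_y$ into ordinals, indexed by $y\in Y$, such that:

* **(A1)** $d_y(u)=d_y(y)$ only if $u=y$;
* **(A2)** if $\operatorname{cf}d_y(u)>\omega$, then $\theta_u=\theta_y$ and $d_u=d_y$ on a neighbourhood of $u$.

**Lemma 5 (resolution).** Suppose $Y$ has an atlas and there is a $\theta_y$-tower for each $y$. Then there are a nice space $X$, of size at most $\sum_y|\theta_y|^{\aleph_0}$, and a continuous surjection $\pi:X\to Y$ with this property: for almost all good $M$, whenever $\pi(x)$ has an $M$-shadow belonging to $M$, the point $x$ has an $M$-shadow.

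*Proof.* Choose a $\theta_y$-tower $(Z_y,h_y)$ depending only on the ordinal $\theta_y$. Put
$$X=\{(u,z):u\in Y,\ z\in Z_u,\ h_u(z)=d_u(u)\},\qquad\pi(u,z)=u.$$
Define $\varphi_y:X\to Z_y$ by
$$\varphi_y(u,z)=\begin{cases}z&\text{if }\operatorname{cf}d_y(u)>\omega,\\ \text{the point of }Z_y\text{ of height }d_y(u)&\text{otherwise.}\end{cases}$$
By (A2), this is well defined and $h_y\circ\varphi_y=d_y\circ\pi$. Also $\varphi_y(y,z)=z$. So (A1) gives
$$\varphi_y^{-1}\{z\}=\{(y,z)\}\quad\text{for every }(y,z)\in X.$$
Give $X$ the coarsest topology making $\pi$ and all the $\varphi_y$ continuous. It is zero-dimensional. By the last equation, it is Hausdorff and has points $G_\delta$.

The sets
$$\pi^{-1}[U]\cap\varphi_y^{-1}[V],\qquad U\ni y\text{ and }V\ni z\text{ open},\tag{1}$$
form a neighbourhood base at $(y,z)$. To see this, consider any $y'\in Y$. If $\operatorname{cf}d_{y'}(y)\le\omega$, then $d_{y'}$ is constant on a neighbourhood $U$ of $y$, so $\varphi_{y'}$ is constant on $\pi^{-1}[U]$. Otherwise, (A2) gives a neighbourhood $U$ of $y$ such that $\varphi_{y'}=\varphi_y$ on $\pi^{-1}[U]$.

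Let $M$ be good and contain these objects and the sequence of parameters for the towers. Suppose $y\in M$ is a shadow of $u=\pi(x)$. Then $d_y(y)\in M$ is a shadow of $d_y(u)$, so $d_y(u)\le d_y(y)$ by (S1). Hence $\varphi_y(x)$ has a shadow $z\in Z_y$. Since $h_y(z)$ is also a shadow of $d_y(u)$, uniqueness gives $h_y(z)=d_y(y)$. Thus $(y,z)\in X$.

We check that $(y,z)$ is a shadow of $x$. Given an open neighbourhood $O$ of $(y,z)$, choose a set (1) inside $O$, and $P\in M$ with $z\in P\subseteq V$. Then $X\cap(\{y\}\times P)$ witnesses (S2).

If $O\in M$, elementarity gives open $U,V\in M$ such that $y\in U$, $P\subseteq V$ and $\pi^{-1}[U]\cap\varphi_y^{-1}[V]\subseteq O$. Then $u\in U$ and $\varphi_y(x)\in V$, so $x\in O$. This proves (S1). ∎

**Lemma 6.** Let $\theta\le\mu$ be an uncountable limit ordinal. Suppose there is a $(\gamma+1)$-tower for every $\gamma<\theta$.

1. If $\theta$ is singular, there is a $(\theta+1)$-tower.
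2. If $\theta\ge\omega_2$ is regular, there is a $\theta$-tower.

*Proof.* Let $Y=\theta+1$ in the first case and $Y=\theta$ in the second. By Lemma 5 and the description of shadows of ordinals, it suffices to find an atlas on $Y$ in which every $\theta_y$ is a successor ordinal below $\theta$.

In the first case, choose a club $E\subseteq\theta$ of order type $\operatorname{cf}\theta$ with $\min E>\operatorname{cf}\theta$, and put $D_\delta=E\cap\delta$. In the second, take a witness to $\mathrm{Sq}(\theta)$ and a club $E$ on which $\operatorname{otp}C_\delta<\delta$, and put $D_\delta=C_\delta\cap E$. Let
$$A=\{\delta\in Y:\operatorname{cf}\delta>\omega,\ \sup(E\cap\delta)=\delta\}.$$
For $\delta\in A$, the set $D_\delta$ is club in $\delta$ and has order type less than $\delta$. Every $\beta\in\operatorname{acc}D_\delta$ of uncountable cofinality belongs to $A$ and satisfies $D_\beta=D_\delta\cap\beta$.

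For $\delta\in A$, define $c_\delta:Y\to Y$ by
$$c_\delta(\beta)=\begin{cases}\operatorname{otp}(D_\delta\cap\beta)&\text{if }\beta\in\operatorname{acc}D_\delta\cup\{\delta\},\\ \operatorname{otp}(D_\delta\cap\beta)+1&\text{otherwise.}\end{cases}$$
At a point $\beta$ of the first kind, $c_\delta(\beta)$ has cofinality $\operatorname{cf}\beta$, and $c_\delta(\xi)$ tends to it from below as $\xi$ tends to $\beta$ from below. Near any other point, $c_\delta$ is constant with a successor value. Thus $c_\delta$ is continuous. It takes the value $\operatorname{otp}D_\delta$ only at $\delta$.

Define $\theta_\delta$ and $d_\delta$ by recursion on $\delta\in Y$.

* If $\operatorname{cf}\delta\le\omega$, let $\theta_\delta=2$ and let $d_\delta$ be the characteristic function of $\{\delta\}$.
* If $\operatorname{cf}\delta>\omega$ and $\delta\notin A$, put $\gamma=\min(E\setminus\delta)$ and $\theta_\delta=\gamma+1$. Let $d_\delta$ be the identity on $(\sup(E\cap\delta),\gamma]$ and $0$ elsewhere.
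* If $\delta\in A$, put $\delta'=\operatorname{otp}D_\delta<\delta$. Let $\theta_\delta=\theta_{\delta'}$ and $d_\delta=d_{\delta'}\circ c_\delta$.

By induction, each $d_\delta$ is continuous, satisfies (A1), and maps ordinals of countable cofinality to ordinals of countable cofinality.

We verify (A2) by induction on $\delta$. It is vacuous in the first clause. In the second, all points of uncountable cofinality in the interval receive the same map.

In the third clause, suppose $\operatorname{cf}d_\delta(\beta)>\omega$. Then $\beta'=c_\delta(\beta)$ has uncountable cofinality. Hence $\beta\in\operatorname{acc}D_\delta\cup\{\delta\}$ and $\beta\in A$. Moreover, $\operatorname{otp}D_\beta=\beta'$ and $c_\beta=c_\delta$ on $[0,\beta]$. By induction, $\theta_{\beta'}=\theta_{\delta'}$ and $d_{\beta'}=d_{\delta'}$ near $\beta'$. It follows that $\theta_\beta=\theta_\delta$ and $d_\beta=d_\delta$ near $\beta$. ∎

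It remains to obtain a $(\kappa+1)$-tower from a $\kappa$-tower when $\kappa$ is regular.

## 5. A tree of reserved branches

Fix a regular $\kappa\in[\omega_2,\mu]$. Let $C_\delta$ and $S_\nu=S^\kappa_\nu$ be as in Lemma 2. Put $\nu_\delta=\nu$ if $\delta\in S_\nu$, and $\nu_\delta=0$ if $\delta$ belongs to no $S_\nu$. We write $\operatorname{lh}t$ for the length of a sequence $t$, and $t\wedge u$ for the longest common initial segment of $t$ and $u$.

**Lemma 7.** There are functions $f_{\delta,n}:\delta\to\omega_1$, for $\delta<\kappa$ and $n<\omega$, such that:

* **(F1)** If $\alpha<\delta$, then $f_{\alpha,n}\subseteq f_{\delta,n}$ for all but finitely many $n$.
* **(F2)** If $\eta\in\operatorname{acc}C_\delta$, then $f_{\eta,n}\subseteq f_{\delta,n}$ for all $n$.
* **(F3)** For each $n$ and each limit $\eta\le\delta$, there are $\nu<\omega_1$ and $m<\omega$ such that $f_{\delta,n}(\xi)=\max\{\nu,f_{\eta,m}(\xi)\}$ for all sufficiently large $\xi<\eta$.
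* **(F4)** If $\delta\in S_\nu$, then for each $n$ we have $f_{\delta,n}(\xi)\ge\nu$ for all sufficiently large $\xi<\delta$.

*Proof.* We use recursion on $\delta$. Note that (F3) is trivial for $\eta=\delta$. Put $f_{0,n}=\emptyset$ and $f_{\alpha+1,n}=f_{\alpha,n}{}^\frown0$.

If $\delta$ is a limit and $\operatorname{acc}C_\delta$ is cofinal in $\delta$, put
$$f_{\delta,n}=\bigcup_{\eta\in\operatorname{acc}C_\delta}f_{\eta,n}.$$
This is a function by coherence and (F2). Properties (F1)–(F3) follow by induction, and $\delta$ belongs to no $S_\nu$.

For any other limit $\delta$, we have $\operatorname{cf}\delta=\omega$. Choose $\beta_0<\beta_1<\cdots$ cofinal in $\delta$, with $\beta_0=\max(\operatorname{acc}C_\delta\cup\{0\})$. Let $k(n)$ be the largest $k\le n$ such that
$$f_{\beta_0,n}\subseteq f_{\beta_1,n}\subseteq\dots\subseteq f_{\beta_k,n}.$$
Let $f_{\delta,n}$ extend $f_{\beta_{k(n)},n}$ by
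$$f_{\delta,n}(\xi)=\max\{\nu_\delta,f_{\beta_{j+1},n}(\xi)\}\quad\text{for }j\ge k(n)\text{ and }\beta_j\le\xi<\beta_{j+1}.$$

By induction $k(n)\to\infty$, which gives (F1). We have $f_{\beta_0,n}\subseteq f_{\delta,n}$ for every $n$, which together with coherence gives (F2). A limit $\eta<\delta$ is either at most $\beta_{k(n)}$ or lies in some $(\beta_j,\beta_{j+1}]$ with $j\ge k(n)$, so (F3) follows by induction. Property (F4) is immediate. ∎

Property (F1) says that these functions form an ascent path.

Let $T$ consist of all $t\in\omega_1^{<\kappa}$ with the following property: for each limit $\eta\le\operatorname{lh}t$, there are $\nu<\omega_1$ and $m<\omega$ such that $t(\xi)=\max\{\nu,f_{\eta,m}(\xi)\}$ for all sufficiently large $\xi<\eta$. This is a tree, and it contains every $f_{\delta,n}$.

For $t\in T$ and a limit $\delta\in(\operatorname{lh}t,\kappa)$, define the **reserved branches**
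$$w_\delta(t,\nu,m)=t\cup\{(\xi,\max\{\nu,f_{\delta,m}(\xi)\}):\operatorname{lh}t\le\xi<\delta\}.$$
They belong to $T$ by (F3). Every node $x$ of limit length $\delta$ equals $w_\delta(x{\restriction}\beta,\nu,m)$ for some $\nu,m$ and all sufficiently large $\beta<\delta$. By induction on levels, it follows that $|T|=\kappa$. By (F2), the reservations cohere:
$$w_\eta(t,\nu,m)\subseteq w_\delta(t,\nu,m)\quad\text{if }\eta\in\operatorname{acc}C_\delta\text{ and }\operatorname{lh}t<\eta.\tag{2}$$

*Remark.* Shelah's argument shows that $T$ is full at uncountable cofinalities. Let $b$ be a branch of length $\delta<\kappa$, where $\operatorname{cf}\delta>\omega$. Write $b{\restriction}\eta=w_\eta(b{\restriction}\beta,\nu,m)$ for each $\eta\in\operatorname{acc}C_\delta$. Pressing down lets us fix $\beta$ on a stationary set. Since $\nu\le b(\beta)$, we can also fix $\nu$ and $m$. Then $b=w_\delta(b{\restriction}\beta,\nu,m)\in T$ by (2). Lemma 9 below is the version of this argument that we need for countable models.

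Add one new leaf above each node, obtaining
$$Y=T\cup\{t^\frown\omega_1:t\in T\}.$$
Here $t^\frown\omega_1$ is $t$ followed by the single entry $\omega_1$. Define $d_y:Y\to\kappa$ according to the type of $y$.

* **Type I:** $y\in T$ and $\operatorname{cf}(\operatorname{lh}y)\le\omega$. Let $d_y$ be the characteristic function of $\{y\}$.
* **Type II:** $y\in T$ and $\operatorname{cf}(\operatorname{lh}y)>\omega$. Let $d_y(u)=\operatorname{lh}u$ if $u\subseteq y$, and $d_y(u)=\operatorname{lh}(u\wedge y)+1$ otherwise.
* **Type III:** $y=t^\frown\omega_1$. Let $d_y(u)=u(\operatorname{lh}t)$ if $t\subsetneq u$, and $d_y(u)=0$ otherwise.

Give $Y$ the coarsest topology making these maps continuous. Condition (A1) is clear, so $Y$ is zero-dimensional and Hausdorff. Points of type I are isolated. For any other point $u$ and any $\alpha<d_u(u)$, put
$$B(u,\alpha)=\{v\in Y:\alpha<d_u(v)\le d_u(u)\}.$$

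**Lemma 8.** The sets $B(u,\alpha)$ form a neighbourhood base at $u$. The maps $d_y$ form an atlas, with $\theta_y=\kappa$ for all $y$.

*Proof.* If $u$ has type II, the members of $B(u,\alpha)$ extend $u{\restriction}\alpha$ and do not properly extend $u$. If $u=t^\frown\omega_1$, they are the extensions of the sequences $t^\frown\xi$ with $\alpha<\xi\le\omega_1$. Fix $y\ne u$.

Suppose $u\subsetneq y$. Then $u$ has type II, and $v\wedge y=v\wedge u$ for every $v\in B(u,0)$. On this set, $d_y=d_u$ if $y$ has type II, and $d_y=0$ otherwise.

Suppose $u\not\subseteq y$. For large enough $\alpha$, every $v\in B(u,\alpha)$ satisfies $v\not\subseteq y$ and $v\wedge y=u\wedge y$. This determines $d_y(v)$, unless $y=s^\frown\omega_1$ and $s\subsetneq u$. In that case, since $u\ne y$, we also have $v(\operatorname{lh}s)=u(\operatorname{lh}s)$ once $\alpha$ is large enough. So $d_y$ is constant on some $B(u,\alpha)$.

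Thus every $d_y$ is constant or equal to $d_u$ on some $B(u,\alpha)$, which proves the first assertion.

Finally, if $\operatorname{cf}d_y(u)>\omega$, then either $u=y$, or both points have type II and $u\subsetneq y$. So (A2) follows from the first case above. ∎

**Lemma 9.** For almost all good $M$, every $x\in Y$ has an $M$-shadow belonging to $M$.

*Proof.* Let $M$ be good and contain $\kappa$ and the objects constructed in this section. A point of $M$ is its own shadow, so assume $x\notin M$.

Let $\alpha$ be the least element of $M\cap(\kappa+1)$ such that either $\alpha>\operatorname{lh}x$ or $x{\restriction}\alpha\notin M$. It exists because $\kappa>\operatorname{lh}x$, and it is not $0$.

Suppose $\alpha=\xi+1$. Then $t=x{\restriction}\xi\in M$, so $t\subsetneq x$ and $x(\xi)\notin M$. Hence $x(\xi)$ is a countable ordinal above every element of $M\cap\omega_1$. Put $y=t^\frown\omega_1\in M$. Then $x\in B(y,\gamma)$ for every $\gamma\in M\cap\omega_1$. By Lemma 8 and elementarity, $y$ is a shadow of $x$.

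Now suppose $\alpha$ is a limit, and put $\eta=\sup(M\cap\alpha)$. By minimality of $\alpha$, we have $\eta\le\operatorname{lh}x$ and
$$x(\xi)\in M\cap\omega_1\quad\text{for every }\xi\in M\cap\eta.\tag{3}$$
Write
$$x{\restriction}\eta=w_\eta(x{\restriction}\beta,\nu,m)\quad\text{with }\beta\in M\cap\eta.$$
Then $x{\restriction}\beta\in M$. Since $\nu\le x(\beta)$, (3) gives $\nu\in M$.

We claim that $\alpha<\kappa$. Otherwise, goodness gives $\eta\in S_{\nu^*}$ for some $\nu^*$ with $M\cap\omega_1\subseteq\nu^*$. By (F4), $x(\xi)\ge\nu^*$ for all sufficiently large $\xi<\eta$. This contradicts (3).

We can therefore define
$$y=w_\alpha(x{\restriction}\beta,\nu,m)\in M.$$
Since $C_\alpha\in M$, either $\eta=\alpha$ or $\eta\in\operatorname{acc}C_\alpha$. By (2), $y{\restriction}\eta=x{\restriction}\eta$. The choice of $\alpha$ gives $y\not\subseteq x$. Hence $\eta<\alpha$, so $\operatorname{cf}\alpha>\omega$ and $y$ has type II.

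Moreover, $\eta\le d_y(x)<\alpha$. Thus $x\in B(y,\gamma)$ for every $\gamma\in M\cap\alpha$, and again $y$ is a shadow of $x$. ∎

## 6. Passing a regular cardinal

**Lemma 10.** Let $\kappa\in[\omega_2,\mu]$ be regular. If there is a $\kappa$-tower, then there is a $(\kappa+1)$-tower.

*Proof.* Apply Lemma 5 to the space $Y$ and the atlas of Section 5. We obtain a continuous surjection $\pi:X\to Y$, where $X$ is nice and $|X|\le\kappa^{\aleph_0}$. By Lemma 9, $X$ is tame.

Define $Z\subseteq X^\omega\times(\kappa+1)$ by
$$Z=(X^\omega\times\{\kappa\})\ \cup\ \{(x,\delta):\delta<\kappa,\ \pi(x_n)=f_{\delta,n}\text{ for all but finitely many }n\}.$$
The height $h(x,\delta)=\delta$ is a continuous surjection onto $\kappa+1$, and $|Z|\le\kappa^{\aleph_0}$.

For each $x\in X^\omega$, at most one $\delta<\kappa$ satisfies $(x,\delta)\in Z$, because $f_{\delta,n}$ has length $\delta$. So the projection $Z\to X^\omega$ is at most two-to-one. Its fibres are $G_\delta$ sets, since $X^\omega$ has points $G_\delta$. Hence $Z$ is nice.

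It remains to show that $Z$ is tame. Let $M$ be good and contain all these objects and a parameter for the tameness of $X$. Fix $(x,\delta)\in Z$. Let $x_n^*$ be the shadow of $x_n$, and let $\delta^*=\delta^M\le\kappa$. By Lemma 4(4), $(x^*,\delta^*)$ is a shadow of $(x,\delta)$ in the product. By Lemma 4(3), it suffices to show that $(x^*,\delta^*)\in Z$.

This is clear if $\delta^*=\kappa$. Otherwise, by (F1), for all but finitely many $n$ we have
$$\pi(x_n)=f_{\delta,n}\subseteq f_{\delta^*,n}\in M.$$
For each such $n$, the point $y=f_{\delta^*,n}$ is a shadow of $f_{\delta,n}$ in $Y$. This is trivial if $\delta=\delta^*$. If $\delta<\delta^*$, then $y$ has type II and $d_y(f_{\delta,n})=\delta$, so $f_{\delta,n}\in B(y,\gamma)$ for every $\gamma\in M\cap\delta^*$.

But $\pi(x^*_n)$ is also a shadow of $\pi(x_n)$. By uniqueness, $\pi(x^*_n)=f_{\delta^*,n}$ for all but finitely many $n$. Therefore $(x^*,\delta^*)\in Z$. ∎

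**Proposition 11.** For every $\theta\le\mu$ there is a $(\theta+1)$-tower.

*Proof.* Use induction on $\theta$. If $\theta$ is countable, take the discrete space $\theta+1$. At a successor step, add one isolated point.

For $\theta=\omega_1$, choose distinct $r_\xi\in2^\omega$ for $\xi<\omega_1$, and put
$$Z=\{(r_\xi,\xi):\xi<\omega_1\}\cup(2^\omega\times\{\omega_1\}),$$
with the second coordinate as height. This is a closed subspace of the tame space $2^\omega\times(\omega_1+1)$. Its projection to $2^\omega$ is at most two-to-one, so it is nice.

For an uncountable singular limit $\theta$, use Lemma 6(1). For a regular $\theta\ge\omega_2$, use Lemma 6(2) and then Lemma 10. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Let $Z$ be a $(\mu+1)$-tower. It is nice and tame, and $\mu\le|Z|\le\mu^{\aleph_0}$. So $X=Z^\omega$ is nice and has cardinality $\mu^{\aleph_0}$. Its countable power is tame, hence Lindelöf. ∎

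**Proof of Theorem B.** If $\mu\le\mathfrak c$, take a subspace of $2^\omega$. Suppose $\mu>\mathfrak c$. By Lemma 1, the hypothesis of Theorem A holds, so Proposition 11 is available.

Since $\omega_2$ is not Mahlo in $L$, the real $0^\#$ does not exist. By Jensen's covering theorem [2, Chapter V], the singular cardinal hypothesis holds. Consequently, $\lambda^{\aleph_0}=\lambda$ for every cardinal $\lambda>\mathfrak c$ of uncountable cofinality.

If $\operatorname{cf}\mu>\omega$, apply Theorem A. Otherwise, choose regular cardinals $\lambda_n>\mathfrak c$ cofinal in $\mu$, and take the topological sum of $(\lambda_n+1)$-towers. This space is nice and tame and has cardinality $\mu$. Its countable power is therefore Lindelöf. ∎

**Proof of Corollary C.** For (1), work in $L$, cut off at the first inaccessible cardinal if there is one, and apply Theorem B. Part (2) is immediate from Theorem B. For (3), take $\mu=\mathfrak c^+$. ∎

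## References

1. A. V. Arhangel'skiĭ, *On the cardinality of bicompacta satisfying the first axiom of countability*, Soviet Math. Dokl. 10 (1969), 951–955.
2. K. J. Devlin, *Constructibility*, Springer, 1984.
3. A. Dow, *A new Lindelöf space with points $G_\delta$*, Comment. Math. Univ. Carolin. 56 (2015), 223–230.
4. V. V. Fedorchuk, *Bicompacta with noncoinciding dimensionalities*, Soviet Math. Dokl. 9 (1968).
5. M. Foreman and M. Magidor, *Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$*, Acta Math. 186 (2001), 271–300.
6. I. Gorelic, *The Baire category and forcing large Lindelöf spaces with points $G_\delta$*, Proc. Amer. Math. Soc. 118 (1993), 603–607.
7. R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972), 229–308.
8. I. Juhász, *Cardinal Functions in Topology: Ten Years Later*, Mathematical Centre Tracts 123, 1980.
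9. I. Juhász and W. Weiss, *On a problem of Sikorski*, Fund. Math. 100 (1978), 223–227.
10. R. W. Knight, *A topological application of flat morasses*, Fund. Math. 194 (2007), 45–66.
11. C. Lambie-Hanson and P. Lücke, *Squares, ascent paths, and chain conditions*, arXiv:1709.04537.
12. E. Pearl (ed.), *Problems from Topology Proceedings*, arXiv:math/0312456.
13. M. Scheepers, *Measurable cardinals and the cardinality of Lindelöf spaces*, arXiv:0909.3663.
14. S. Shelah, *On some problems in general topology*, Contemp. Math. 192 (1996), 91–101.
15. S. Shelah, *On full Souslin trees*, publication no. 624, arXiv preprint, 1996.
16. F. D. Tall, *On the cardinality of Lindelöf spaces with points $G_\delta$*, Topology Appl. 63 (1995), 21–38.
17. F. D. Tall, *Set-theoretic problems concerning Lindelöf spaces*, arXiv:1104.2796.
18. S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
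19. T. Usuba, *Large regular Lindelöf spaces with points $G_\delta$*, Fund. Math. 237 (2017).
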